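\documentclass[11pt,letterpaper,reqno]{amsart}

\usepackage{amssymb, amsmath, amsthm}
\usepackage[colorlinks=true, urlcolor=blue, linkcolor=blue, citecolor=blue]{hyperref}
\usepackage[margin=1in]{geometry}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\mc}[1]{\mathcal{#1}}
\def\PP{{\mathbb P}}
\def\lra{\longrightarrow}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\numberwithin{equation}{section}

\begin{document}
\title{The Eisenbud--Huneke--Ulrich conjecture via tensor powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of Yang's theorem on powers of $\m$-primary ideals with virtually linear syzygies, which settled the Eisenbud--Huneke--Ulrich conjecture in characteristic zero. With one more step, the argument proves the conjecture over every field.
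\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
Let $K$ be a field, let $S = K[x_0,\dots,x_n]$ with $n \ge 1$, and let $\m$ be the ideal of the variables. Consider an ideal $I$ generated by forms of degree $d \ge 1$ that is \textbf{$\m$-primary}, meaning that these forms have no common zero on $\PP^n$. Each power $I^t$ lies in $\m^{td}$, and equality holds exactly when every form of degree $td$ is a polynomial in the generators of $I$. If $I$ is linearly presented, then equality holds for $t \gg 0$ \cite[Theorem~1.2]{EHU}. How large $t$ must be is expected to depend on how long the syzygies of $I$ stay linear. Write
\begin{equation}\label{eq:strand}
    \cdots \lra F_2 \lra F_1 \lra F_0 \lra I \lra 0, \qquad F_i = S(-d-i)^{b_i},
\end{equation}
for the linear strand of the minimal free resolution of $I$. The resolution is \textbf{linear for $p$ steps} if \eqref{eq:strand} is exact at $F_0,\dots,F_{p-1}$, and \textbf{virtually linear for $p$ steps} if this exactness holds after sheafifying on $\PP^n$.

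\begin{conjecture}[Eisenbud--Huneke--Ulrich {\cite[Conjecture~1.4]{EHU}}]\label{conj:EHU}
    Let $I$ be $\m$-primary and generated in degree $d$, with a resolution that is linear for $p \ge 1$ steps. Then $I^t = \m^{td}$ whenever $t \ge \lceil n/p \rceil$.
\end{conjecture}
\noindent
The monomial case and the case $p \ge n/2$ go back to \cite[Theorem~8.1, Corollary~7.7]{EHU}. Working over $\mathbb{C}$, Yang obtained weaker bounds on $t$ in \cite{Ya,Yb}, settled the case $p=1$ in \cite{Yb}, and then proved the conjecture, in the following stronger form, in \cite{Yc}.

\begin{theorem}[Yang {\cite[Theorem~1.2]{Yc}}]\label{thm:main}
    Assume $\operatorname{char} K = 0$. Let $I$ be $\m$-primary and generated in degree $d$, with a resolution that is virtually linear for $p \ge 1$ steps. Then
    \[I^t = \m^{td} \quad \text{whenever } t \ge \left\lceil \frac{n}{p}\right\rceil.\]
\end{theorem}
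\noindent
Yang's proof uses exact sequences of hook Schur complexes, spectral sequences in hypercohomology, and two lemmas from \cite{Ya}. We give a proof that needs none of these. Let $G$ be the complex $F_p \to \cdots \to F_0 \to S$. We show that for $0 \le k < t$,
\begin{enumerate}
    \item the module $H_k(G^{\otimes t})$ is zero in degree $td$ (Lemma~\ref{lem:vanishing}), and
    \item the module $H_k(G^{\otimes t})$ surjects onto $I^k/I^{k+1}$ (Lemma~\ref{lem:surjection}).
\end{enumerate}
The theorem follows at once. The idea behind (1), to take a power of the truncated linear strand and combine its linearity with Grothendieck vanishing, is Yang's \cite{Ya,Yc}. What replaces the Schur complexes is (2), which is proved by writing down one cycle. It is an analogue, for many factors, of the isomorphism $\Tor_1^S(S/I,S/J) \cong (I \cap J)/IJ$, which is used in \cite{EHU} to study products of two ideals.

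A different choice of cycle removes the assumption on the characteristic when $I$ is linearly presented. To our knowledge, the following consequence is new in positive characteristic.

\begin{theorem}\label{thm:anyField}
    Conjecture~\ref{conj:EHU} holds over every field.
\end{theorem}

\section{Preliminaries}
\subsection{Notation and Conventions}
Complexes are indexed homologically, and their differentials are written $\partial$. Tensor products are taken over $S$, with the sign rule $\partial(u \otimes v) = \partial u \otimes v + (-1)^i u \otimes \partial v$ for $u$ of homological degree $i$. For a graded module $M$, we write $M_q$ for its piece of degree $q$ and $\widetilde{M}$ for the associated sheaf on $\PP^n$. We set $I^0 = S$.

\subsection{Complexes of free modules}
We use the following facts about $\PP^n$ \cite[Theorems~III.5.1 and III.2.7]{Har}. The group $H^0(\mc{O}(a))$ is $S_a$. The group $H^i(\mc{O}(a))$ is zero if $0<i<n$, or if $i = n$ and $a \ge -n$. Finally, $H^{n+1}$ vanishes on every sheaf. The next lemma is a standard diagram chase, of the kind used in \cite[Lemma~1.6]{GLP}.

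\begin{lemma}\label{lem:chase}
    Let $C$ be a complex of finitely generated graded free $S$-modules, and let $k,q$ be integers. If $\widetilde{C}$ is exact in homological degrees $k,\dots,k+n$, and $C_{k+n+1}$ is generated in degrees at most $q+n$, then $H_k(C)_q = 0$.
\end{lemma}
\begin{proof}
    Put $\mc{C}_j = \widetilde{C}_j(q)$ and $\mc{Z}_j = \ker(\mc{C}_j \to \mc{C}_{j-1})$. The hypotheses give exact sequences
    \[0 \lra \mc{Z}_{k+i+1} \lra \mc{C}_{k+i+1} \lra \mc{Z}_{k+i} \lra 0 \qquad (0 \le i \le n),\]
    with $H^i(\mc{C}_{k+i+1}) = 0$ for $1 \le i \le n$. Their connecting maps yield injections
    \[H_k(C)_q = \coker\big(H^0(\mc{C}_{k+1}) \to H^0(\mc{Z}_k)\big) \hookrightarrow H^1(\mc{Z}_{k+1}) \hookrightarrow \cdots \hookrightarrow H^{n+1}(\mc{Z}_{k+n+1}) = 0. \qedhere\]
\end{proof}

\section{Proof of the conjecture in characteristic zero}\label{sec:proof}
Let $I$ be $\m$-primary and generated in degree $d$, with a resolution that is virtually linear for $p$ steps. Fix $t$ with $tp \ge n$. Put $G_0 = S$ and $G_i = F_{i-1}$ for $1 \le i \le p+1$, so that \eqref{eq:strand} gives a complex
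\[G \colon\quad 0 \lra G_{p+1} \lra \cdots \lra G_1 \lra G_0 \lra 0 \qquad \text{with } \partial G_1 = I.\]
Its sheafification is exact at $G_0$ because $I$ is $\m$-primary, and at $G_1,\dots,G_p$ by virtual linearity. Set $T = G^{\otimes t}$.

\begin{lemma}\label{lem:vanishing}
    For $0 \le k < t$, we have $H_k(T)_{td} = 0$.
\end{lemma}
\begin{proof}
    We check the hypotheses of Lemma~\ref{lem:chase} with $q = td$. Each stalk of $\widetilde{G}$ is a complex of free modules that is exact except at its left end. It therefore splits, starting from the right, and is homotopy equivalent to a free module placed in homological degree $p+1$. Hence $\widetilde{T}$ is exact in all homological degrees less than $t(p+1)$, and $k+n < t + tp$.

    For every $i \ge 0$, the module $G_i$ is generated in degrees at most $(d-1)+i$. So $T_{k+n+1}$ is generated in degrees at most $t(d-1)+k+n+1 \le td+n$.
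\end{proof}

\begin{lemma}\label{lem:surjection}
    Assume $\operatorname{char} K = 0$. For $0 \le k < t$, there is a degree-preserving surjection
    \[H_k(T) \lra I^k/I^{k+1}.\]
\end{lemma}
\begin{proof}
    The module $T_k$ is the direct sum of the modules $G_{i_1} \otimes \cdots \otimes G_{i_t}$ with $i_1 + \cdots + i_t = k$. Define a degree-preserving $S$-linear map $\mu \colon T_k \to I^k$ on the summand $G_1^{\otimes k} \otimes G_0^{\otimes (t-k)}$ by
    \[\mu\big(u_1 \otimes \cdots \otimes u_k \otimes 1^{\otimes (t-k)}\big) = (\partial u_1) \cdots (\partial u_k),\]
    and let $\mu$ be zero on the other summands. A summand of $T_{k+1}$ can contribute to $\mu \circ \partial$ only if it is obtained from $G_1^{\otimes k} \otimes G_0^{\otimes (t-k)}$ by raising one index. If a $G_1$ is raised to $G_2$, the contribution is zero, since $\partial^2 = 0$. If a $G_0$ is raised to $G_1$, the contribution is a sum of products of $k+1$ elements of $I$. Thus $\mu(\partial T_{k+1}) \subseteq I^{k+1}$, and $\mu$ induces a map $H_k(T) \to I^k/I^{k+1}$.

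    Let $0 \ne f \in I_d$, and choose $e \in G_1$ with $\partial e = f$. Since $k<t$, we can form $e^{\otimes (k+1)} \otimes 1^{\otimes (t-k-1)} \in T_{k+1}$. Its boundary is $fz$, where
    \[z = \sum_{j=0}^{k} (-1)^j\, e^{\otimes j} \otimes 1 \otimes e^{\otimes (k-j)} \otimes 1^{\otimes (t-k-1)}.\]
    Then $f\,\partial z = 0$, so $z$ is a cycle because the terms of $T$ are free. Only the term $j = k$ survives under $\mu$, which gives $\mu(z) = (-1)^k f^k$. In characteristic zero the powers $f^k$ with $f \in I_d$ generate $I^k$, by the polarization identity
    \[k!\, f_1 \cdots f_k = \sum_{J \subseteq \{1,\dots,k\}} (-1)^{k-|J|} \Big(\sum_{j \in J} f_j\Big)^k.\]
    Hence the induced map is surjective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
    By Lemmas~\ref{lem:vanishing} and~\ref{lem:surjection}, $(I^k/I^{k+1})_{td} = 0$ for $0 \le k < t$. That is,
    \[S_{td} = I_{td} = (I^2)_{td} = \cdots = (I^t)_{td}.\]
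    Since $I^t$ is generated in degree $td$, it equals $\m^{td}$.
\end{proof}

\section{Proof of the conjecture in arbitrary characteristic}
This section is not needed for Theorem~\ref{thm:main}. We keep the notation of Section~\ref{sec:proof}, where the characteristic entered only through the polarization identity. When $I$ is linearly presented, we can avoid that identity by lifting products of generators directly.

\begin{lemma}\label{lem:products}
    Let $K$ be any field, and suppose that $I$ is linearly presented. For $1 \le k < t$ and $f_1,\dots,f_k \in I_d$, there is a cycle $z \in T_k$ with $\mu(z) = f_1 \cdots f_k$.
\end{lemma}
\begin{proof}
    Let $\Lambda$ be the Koszul complex on exterior generators $a_1,b_1,\dots,a_k,b_k$ with $\partial a_i = \partial b_i = f_i$. Grouping the generators as
    \[\{a_1\},\ \{b_1,a_2\},\ \dots,\ \{b_{k-1},a_k\},\ \{b_k\}\]
    writes $\Lambda = \Lambda^{(1)} \otimes \cdots \otimes \Lambda^{(k+1)}$, where each factor is a Koszul complex on at most two elements of $I$. The complex $G$ is exact at $G_1$ and $\partial G_1 = I$. Since $\Lambda^{(j)}$ is free of length at most two, the identity of $S$ therefore lifts to a chain map $\Lambda^{(j)} \to G$. Tensoring these maps with $t-k-1$ copies of the inclusion $S = G_0 \to G$ gives a chain map $\varphi \colon \Lambda \to T$.

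    The element $w = (a_1 - b_1) \wedge \cdots \wedge (a_k - b_k)$ is a product of cycles, so $z = \varphi(w)$ is a cycle. A monomial in the expansion of $w$ contributes to $\mu(z)$ only if it has exactly one generator from each of the first $k$ groups. The first group forces it to contain $a_1$, and so not $b_1$. The second group then forces it to contain $a_2$, and so on. Hence $\mu(z) = \mu(\varphi(a_1 \wedge \cdots \wedge a_k)) = f_1 \cdots f_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:anyField}]
    If the resolution of $I$ is linear for $p \ge 1$ steps, then it is virtually linear for $p$ steps and $I$ is linearly presented. The map $H_k(T) \to I^k/I^{k+1}$ induced by $\mu$ is defined over any field. It is clearly surjective for $k = 0$, and it is surjective for $1 \le k < t$ by Lemma~\ref{lem:products}. Lemma~\ref{lem:vanishing} also holds over any field, so $(I^k/I^{k+1})_{td} = 0$ for $0 \le k < t$. As before, $I^t = \m^{td}$.
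\end{proof}

\subsection*{AI disclosure} The proofs and the text of this paper were produced by an AI model.

\end{document}
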